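\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\l{\lambda}
\def\k{\kappa}
\def\a{\alpha}
\def\d{\partial}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\F{{\cal F}}
\def\surf{{\cal L}}
\def\I{{\rm I}}
\def\ii{{\rm i}}
\def\q{{\bf q}}
\def\vp{{\rm v.p.}}
\def\ds{{\bf ds}^{\bf 2}_\phi}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Deformed Hurwitz Frobenius manifolds from a reproducing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} A short proof is given of Shramchenko's theorem that Dubrovin's Frobenius structures on Hurwitz spaces of genus $g$ have a deformation with $g(g+1)/2$ parameters. The proof rests on one contour integral, which recovers a differential from its poles, jumps and periods. One application of this formula gives the flat metric and its flat coordinates; another gives the prepotential. All ramification profiles over infinity and all five types of primary differentials are treated at once.

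\tableofcontents

\section{Introduction}

A Frobenius manifold \cite{Dubrovin} is described in flat coordinates by its prepotential, a quasihomogeneous solution $F$ of the WDVV equations
\[
F_A\,\eta^{-1}F_B=F_B\,\eta^{-1}F_A\;,\qquad (F_A)_{BC}=\d_A\d_B\d_CF\;,
\]
where $\eta$ is the matrix of the metric. Dubrovin attached such a structure to each primary differential on a Hurwitz space. For two-fold coverings of genus one, his prepotential is the member $\k=0$ of the family
\begin{equation}
F=-\frac14t_1t_2^2+\frac12t_1^2t_3-\frac{\pi\ii}{32}\,t_2^4\,\gamma_\k(2\pi\ii t_3)\;,\qquad
\gamma_\k(\tau)=\frac{1}{(1-\k\tau)^2}\,\gamma\Big(\frac{\tau}{1-\k\tau}\Big)+\frac{2\k}{1-\k\tau}\;,
\label{Chazy}
\end{equation}
where $\gamma=\theta_1'''/(3\pi\ii\,\theta_1')$. The main theorem of Shramchenko's paper \cite{Shr} extends this family to every Hurwitz space and every primary differential. The number $\k$ becomes a symmetric $g\times g$ matrix, written there as $\q^{-1}$. We give a new proof of that theorem, including the formulas for the flat coordinates, the metric and the prepotential (Theorem~\ref{main} below).

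The argument of \cite{Shr} starts from the Rauch formulas for a deformed bidifferential and obtains flatness from the Darboux-Egoroff lemma. The flat coordinates are then checked against the Christoffel symbols, and the matrix of the metric is computed separately, following \cite{Dubrovin}. The prepotential requires interchanging singular integrals and exchanging the arguments of a pairing of differentials.

Several other treatments exist. Buryak and Shadrin \cite{BS} identified the deformation of the rotation coefficients with a case of the Givental-van de Leur action. The relations of Hurwitz Frobenius manifolds to topological recursion and to primitive forms are developed in \cite{DNOPS,Milanov}. Closest to this paper are the works of Romano \cite{Romano}, on the undeformed case, and of Rejeb \cite{Rejeb}, which includes the deformation. Both evaluate the contravariant metric on differentials of periods. In \cite{Romano} the constancy of the resulting matrix follows from translation invariance and from Dubrovin's formula for derivatives of the pairing, and its nondegeneracy is a separate step. The paper \cite{Rejeb} builds on the Rauch formulas and finds another expression for the prepotential. Recently Ma \cite{Ma} expressed the metric, its Levi-Civita connection and the multiplication through the Cauchy kernel, for a larger class of differentials and also in the deformed case.

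Our proof goes as follows. The deformed bidifferential $W_\k$ is a reproducing kernel for the pairing $\F$ of \cite{Dubrovin,Shr}:
\[
\omega(P)=\F[\,\omega\,,W_\k(P,\cdot)\,]\;.
\]
We use this formula twice. First we take $\omega=\big(\int_{\infty^0}^PW_\k(P_j,\cdot)\big)d\l$, where $P_j$ is a ramification point of the covering $\l$. At $P=P_k$ the formula becomes an orthogonality relation for the primary differentials,
\[
\sum_{A,B}\eta^{AB}\phi_A(P_j)\phi_B(P_k)=2\delta_{jk}\;,
\]
with an explicit constant matrix $\eta$. This shows simultaneously that the periods are coordinates, that the metric is flat and that its matrix is $\eta$. The singularities and jumps of the $\phi_A$ come out of the same computation. Then we take $\omega=\Psi=(\int\phi)\,d\l$. Since $\Psi$ vanishes at the ramification points, the Hessian of $\frac12\F[\Psi,\Psi]$ can be read off from the Leibniz rule. We need no Rauch formula for the bidifferential, no Darboux-Egoroff system, no Christoffel symbols, no interchange of singular integrals and no symmetry of the pairing. Dubrovin's theorem is not assumed; it is the case $\k=0$.

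The tools are classical. The reproducing formula is a form of the Riemann bilinear relations, whose use for prepotentials goes back to Krichever \cite{Krichever} and Dubrovin. Lemma~\ref{variation} is the usual argument of Rauch type, and the linear algebra of Section~\ref{SectFlat} is standard for semisimple Frobenius manifolds (cf.\ \cite{Dubrovin,BS,Romano}). The parametrization by $\k$ instead of $\q$ occurs in \cite{EO,BS}. Our contribution is the reduction of the theorem to the two substitutions above.

Section 2 fixes the notation and proves the reproducing formula. In Section 3 the theorem is stated and proved. In Section 4 we derive (\ref{Chazy}) from it.

\section{Differentials on ramified coverings}

\subsection{Hurwitz spaces}
\label{SectHurwitz}

Let $\surf$ be a compact Riemann surface of genus $g$ with a canonical basis of cycles $\{a_k;b_k\}$. Let $\l$ be a meromorphic function on $\surf$ with poles $\infty^0,\dots,\infty^m$ of orders $n_0+1,\dots,n_m+1$, such that the zeros $P_1,\dots,P_L$ of $d\l$ are simple. By the Riemann-Hurwitz formula,
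\begin{equation}
L=\sum_{i=0}^mn_i+2m+2g\;.
\label{RH}
\end{equation}
The branch points $\l_j=\l(P_j)$ are local coordinates on the Hurwitz space $\widehat M=\widehat M_{g;n_0,\dots,n_m}$ of such marked coverings. We use the local parameters $x_j=\sqrt{\l-\l_j}$ at $P_j$ and $z_i=\l^{-1/(n_i+1)}$ at $\infty^i$. For a differential $\omega$, we write $\omega(P_j)$ for the value of $\omega/dx_j$ at $P_j$.

Cut $\surf$ along loops $a_k,b_k$ based at a point $P_0$, so as to obtain a polygon with boundary $\prod_ka_kb_ka_k^{-1}b_k^{-1}$ which contains all $P_j$ and $\infty^i$ in its interior. From the initial vertex draw disjoint slits $\ell_i$ to the points $\infty^i$, avoiding the $P_j$ and radial near their ends. The slit polygon $\Delta$ is simply connected. The cuts and the roots $z_i$ are regarded as part of the marking. Multivalued differentials are integrated along the sides $a_k,b_k$ and along one fixed bank of each slit.

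Fix a branch of $\log z_i$ in $\Delta$ near $\infty^i$. On the slit itself, $\log z_i$ will denote the mean of its two boundary values. The principal value $\vp\int_{\ell_i}\chi$ is the constant term in the expansion of $\int_{P_0}^Q\chi$, $Q\in\ell_i$, in powers of $z_i(Q)$ and $\log z_i(Q)$. We put $\vp\int_{\infty^0}^{\infty^i}=\vp\int_{\ell_i}-\,\vp\int_{\ell_0}$.

A small motion of the branch points changes the covering only in small discs around the $P_j$. The rest of the surface stays fixed, together with $\l$, the $z_i$ and the cuts. The derivatives $\d_j=\d/\d\l_j$ are taken at fixed $\l$. They therefore commute with integrals along the cuts and with expansions at the $\infty^i$.

\subsection{The deformed bidifferential}

Let $\omega_k$ be the holomorphic differentials with $\oint_{a_k}\omega_l=\delta_{kl}$, and let $\B$ be the symmetric matrix of their $b$-periods. We use the following classical facts \cite{Fay}. There is a symmetric bidifferential $W(P,Q)$, holomorphic off the diagonal and equal to $\big((x-x')^{-2}+O(1)\big)dx\,dx'$ near it, such that $\oint_{a_k}W(P,\cdot)=0$ and $\oint_{b_k}W(P,\cdot)=2\pi\ii\,\omega_k(P)$. Moreover, $W$, $\omega_k$ and $\B$ vary holomorphically in holomorphic families of marked surfaces.

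Let $\k$ be any constant symmetric $g\times g$ matrix. Where $\det(1+\k\B)\neq0$, put
\begin{equation}
W_\k(P,Q)=W(P,Q)-2\pi\ii\sum_{k,l}\big((1+\k\B)^{-1}\k\big)_{kl}\,\omega_k(P)\omega_l(Q)\;,\qquad
\hat a_k=a_k+\sum_l\k_{kl}b_l\;.
\label{Wk}
\end{equation}
This bidifferential is symmetric, because $(1+\k\B)^{-1}\k=\k(1+\B\k)^{-1}$. Since $\oint_{\hat a_k}\omega_l=(1+\k\B)_{kl}$, a holomorphic differential with zero $\hat a$-periods vanishes, and
\begin{equation}
\oint_{\hat a_k}W_\k(P,\cdot)=0\;.
\label{norm}
\end{equation}
For $\k=\q^{-1}$ we have $(1+\k\B)^{-1}\k=(\B+\q)^{-1}$, so $W_\k$ is the bidifferential $W_\q$ of \cite{Shr}. The limit $(\B+\q)^{-1}\to0$ considered there is the limit $\k\to0$.

\subsection{The pairing and the reproducing formula}

Let $\omega=dS$ be holomorphic in $\Delta$ and extend analytically through every boundary point other than the $\infty^i$. We call $\omega$ {\it admissible} if
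\begin{gather}
\omega=\sum_{n\gg-\infty}c_{n,i}\,z_i^n\,dz_i-d\big(\rho_i(\l)\log z_i\big)\qquad\mbox{near }\infty^i\;,
\label{expansion}\\
S(P^{a_k})-S(P)=p_k(\l)+p_k^0\;,\qquad S(P^{b_k})-S(P)=q_k(\l)+q_k^0\;,
\label{jumps}
\end{gather}
where $\rho_i,p_k,q_k$ are polynomials without constant terms and $p_k^0,q_k^0$ are constants. Here $P\mapsto P^{a_k}$ identifies the side $b_k^{-1}$ with $b_k$, and $P\mapsto P^{b_k}$ identifies $a_k$ with $a_k^{-1}$. The {\it data} of $\omega$ are
\[
c_{n,i}\quad(n<0)\;,\qquad\rho_i\;,\qquad p_k\;,\qquad q_k\;,\qquad N_k=p_k^0+\sum_l\k_{kl}q_l^0\;.
\]
Let $\chi$ be a differential which is admissible except for poles without residues inside $\Delta$, and let $c_{n,i}(\chi)$ be its coefficients in (\ref{expansion}). Define
\begin{align}
\F[\omega,\chi]={}&\sum_{i=0}^m\Big(\sum_{n\geq0}\frac{c_{-n-2,i}}{n+1}\,c_{n,i}(\chi)+\vp\int_{\ell_i}\big(c_{-1,i}-\rho_i(\l)\big)\chi\Big)\nonumber\\
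&+\frac1{2\pi\ii}\sum_{k=1}^g\Big(\oint_{b_k}\big(p_k(\l)+N_k\big)\chi-\oint_{a_k}q_k(\l)\chi\Big)\;.
\label{pairing}
\end{align}
This is a finite sum in which each term is a datum of $\omega$ times a fixed linear functional of $\chi$. If $\l(P_0)=0$, as is assumed in \cite{Shr}, then $N_k=\oint_{\hat a_k}\omega$ and (\ref{pairing}) is the pairing of that paper.

\begin{lemma}
\label{reproducing}
If $\omega$ is admissible and $P\in\Delta$, then $\;\omega(P)=\F[\,\omega\,,W_\k(P,\cdot)\,]$.
\end{lemma}

{\it Proof.} Put $\chi=W_\k(P,\cdot)$. Then $\omega(P)=\res_PS\chi=\frac1{2\pi\ii}\oint S\chi$, where the contour is the boundary of $\Delta$ with small discs around the $\infty^i$ removed. By (\ref{jumps}), the sides of the polygon contribute
\[
\frac1{2\pi\ii}\sum_k\Big(\oint_{b_k}(p_k+p_k^0)\chi-\oint_{a_k}(q_k+q_k^0)\chi\Big)\;.
\]
By (\ref{norm}) and the symmetry of $\k$, this is the second line of (\ref{pairing}).

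Near $\infty^i$ write $z=z_i$ and $S=R+h\log z$, where $R$ is meromorphic and $h=c_{-1,i}-\rho_i(\l)$. The small circle is run clockwise, so $R$ contributes $-\res_{\infty^i}R\chi$, which is the sum over $n$ in (\ref{pairing}). Let $Q$ be the point where the circle meets the slit, and put $\epsilon=z(Q)$, $\Lambda=\log z(Q)$. The two banks of the slit together contribute $\int_{P_0}^Qh\chi$. Along the circle $\log z$ runs from $\Lambda+\pi\ii$ to $\Lambda-\pi\ii$, so that
\[
\frac1{2\pi\ii}\int z^{n-1}\log z\;dz=-\frac{\epsilon^n}n\quad(n\neq0)\;,\qquad
\frac1{2\pi\ii}\int z^{-1}\log z\;dz=-\Lambda\;.
\]
Hence the integral of $h\chi\log z$ over the circle cancels every nonconstant term in the expansion of $\int_{P_0}^Qh\chi$. What remains is $\vp\int_{\ell_i}h\chi$. $\Box$

\section{Deformed Frobenius structures}

\subsection{Definitions and the main theorem}

\begin{definition}
Let a complex manifold carry a nondegenerate holomorphic metric $\langle\,,\rangle$ and a commutative associative multiplication of tangent vectors with unit ${\bf e}$, such that ${\bf c}(x,y,z)=\langle x\cdot y,z\rangle$ is symmetric. It is a {\bf Frobenius manifold} of charge $\nu$ with Euler field $E$ if
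\begin{itemize}
\item[{\bf F1}] the metric is flat;
\item[{\bf F2}] ${\bf e}$ is constant in flat coordinates;
\item[{\bf F3}] in flat coordinates, ${\bf c}$ is locally the tensor of third derivatives of a function $F$, the prepotential;
\item[{\bf F4}] $E$ is affine in flat coordinates, ${\rm Lie}_E(\cdot)=\cdot\;$ and $\;{\rm Lie}_E\langle\,,\rangle=(2-\nu)\langle\,,\rangle$.
\end{itemize}
\end{definition}

Capital indices will run over the labels
\[
t^{i;\a}\;\;(0\leq i\leq m,\;1\leq\a\leq n_i)\;,\qquad v^i,\,w^i\;\;(1\leq i\leq m)\;,\qquad r^k,\,s^k\;\;(1\leq k\leq g)\;.
\]
By (\ref{RH}) there are exactly $L$ labels. The table assigns to each of them an operation $\I_A$ (these are the operations of \cite{Shr}), a degree $d_A$ and a set of data $D_A$. Data which are not listed are zero.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|l}
A&\I_A[\chi]&d_A&\;D_A\\ \hline
t^{i;\a}&\frac1\a\res_{\infty^i}z_i^{-\a}\chi&\frac{\a}{n_i+1}&\;\mbox{principal part }z_i^{-\a-1}dz_i\mbox{ at }\infty^i\\
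v^i&\res_{\infty^i}\l\chi&1&\;\mbox{principal part }-d\l\mbox{ at }\infty^i\\
w^i&\vp\int_{\infty^0}^{\infty^i}\chi&0&\;c_{-1,i}=1\,,\;\;c_{-1,0}=-1\\
r^k&-\oint_{\hat a_k}\l\chi&1&\;q_k=2\pi\ii\,\l\,,\;\;p_l=-2\pi\ii\,\k_{lk}\l\;\mbox{ for all }l\\
s^k&\frac1{2\pi\ii}\oint_{b_k}\chi&0&\;N_k=1
\end{array}
\]
Inserting the last column into (\ref{pairing}) gives the second one:
\begin{equation}
\F[D_A,\chi]=\I_A[\chi]\;.
\label{DI}
\end{equation}
The {\it primary differentials} are $\phi_A(P)=\I_A[W_\k(P,\cdot)]$, $P\in\Delta$. Let $\eta=(\eta_{AB})$ be the symmetric matrix whose nonzero entries are
\begin{equation}
\eta_{\,t^{i;\a},\,t^{i;n_i+1-\a}}=\frac1{n_i+1}\;,\qquad\eta_{\,v^i,w^i}=1\;,\qquad\eta_{\,r^k,s^k}=-1\;,
\label{eta}
\end{equation}
and let $(\eta^{AB})$ be its inverse. Note that $d_A+d_B=1$ whenever $\eta^{AB}\neq0$.

\begin{theorem}
\label{main}
Let $\k$ be a symmetric $g\times g$ matrix. Let $\phi=\sum_A\varepsilon^A\phi_A$ be a primary differential of degree $d$, or a constant linear combination of such. On the open subset of $\widehat M$ where $\det(1+\k\B)\neq0$ and all $\phi(P_j)\neq0$, the formulas
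\begin{equation}
\ds=\frac12\sum_j\phi(P_j)^2(d\l_j)^2\;,\qquad\d_j\cdot\d_k=\delta_{jk}\d_j\;,\qquad{\bf e}=\sum_j\d_j\;,\qquad E=\sum_j\l_j\d_j
\label{structure}
\end{equation}
define a semisimple Frobenius manifold of charge $\nu=1-2d$. Moreover:
\begin{enumerate}
\item The functions $t^A=-\sum_B\eta^{AB}\,\I_B[\phi]$ are flat coordinates. With $\d_A=\d/\d t^A$,
\[
\ds=\sum_{A,B}\eta_{AB}\,dt^Adt^B\;,\qquad{\bf e}=-\sum_A\varepsilon^A\d_A\;,\qquad E(t^A)=(1+d-d_A)\,t^A+{\rm const}\;.
\]
\item The differential $\Psi=\big(\vp\int_{\infty^0}^P\phi\big)d\l$ satisfies $\d_A\Psi=\phi_A$. The function $F=\frac12\F[\Psi,\Psi]$ is a prepotential, $E(F)=(2+2d)F$ up to a quadratic polynomial, and
\begin{equation}
\d_A\d_BF=\frac12\big(\F[\phi_A,\phi_B]+\F[\phi_B,\phi_A]\big)\;.
\label{Hessian}
\end{equation}
\end{enumerate}
\end{theorem}

The condition $\phi(P_j)\neq0$, tacit in \cite{Shr}, only says that $\ds$ is nondegenerate. By (\ref{Wk}) the structure depends holomorphically on the $g(g+1)/2$ entries of $\k$. For $\k=\q^{-1}$ it is the structure of \cite{Shr}. For $\k=0$ we have $W_\k=W$, and it is Dubrovin's.

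\subsection{Primary differentials}

Put
\[
\chi_j=W_\k(P_j,\cdot)\;,\qquad f_j(P)=\int_{\infty^0}^P\chi_j\;,\qquad\Theta_j=f_j\,d\l\;.
\]
The only pole of $\chi_j$ is at $P_j$, where $\chi_j=(x_j^{-2}+O(1))dx_j$. By definition, $\I_A[\chi_j]=\phi_A(P_j)$. Near $P_j$ we have $f_j=-1/x_j+O(1)$, and near each $P_k$ we have $d\l=2x_k\,dx_k$. Thus $\Theta_j$ is holomorphic in $\Delta$ and
\begin{equation}
\Theta_j(P_k)=-2\delta_{jk}\;.
\label{delta}
\end{equation}

\begin{lemma}
\label{orthogonality}
The primary differentials satisfy
\begin{gather}
\sum_{A,B}\eta^{AB}\phi_A(P_j)\phi_B(P_k)=2\delta_{jk}\;,\qquad\sum_j\phi_A(P_j)\phi_B(P_j)=2\eta_{AB}\;,
\label{orth}\\
\phi_A=-\frac12\sum_j\phi_A(P_j)\,\Theta_j\;.
\label{phiTheta}
\end{gather}
Each $\phi_A$ is admissible, with data $D_A$.
\end{lemma}

{\it Proof.} We read off the data of $\Theta_j$, writing $\I_A$ for $\I_A[\chi_j]$. For $i\geq1$, the Taylor series of $f_j$ at $\infty^i$ and the identity $\res f_j\,d\l=-\res\l\chi_j$ give
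\[
\Theta_j=\I_{w^i}\,d\l-(n_i+1)\sum_{\a=1}^{n_i}\I_{t^{i;n_i+1-\a}}\;z_i^{-\a-1}dz_i-\I_{v^i}\,\frac{dz_i}{z_i}+O(1)\,dz_i\;.
\]
At $\infty^0$ the first term is absent, since $f_j(\infty^0)=0$. The residue there is $\sum_{i\geq1}\I_{v^i}$, by the residue theorem for $\l\chi_j$, which has no residue at $P_j$. Along a cycle $C$, the primitive $\l f_j-\int\l\chi_j$ of $\Theta_j$ increases by $\l\oint_C\chi_j-\oint_C\l\chi_j$. With (\ref{norm}) this gives
\[
q_k=2\pi\ii\,\l\,\I_{s^k}\;,\qquad p_k=-2\pi\ii\,\l\sum_l\k_{kl}\,\I_{s^l}\;,\qquad N_k=\I_{r^k}\;.
\]
Comparing with the table and with (\ref{eta}), we see that $\Theta_j$ is admissible with data $-\sum_{A,B}\eta^{AB}\phi_A(P_j)D_B$. Lemma~\ref{reproducing} and (\ref{DI}) now yield
\[
\Theta_j=-\sum_{A,B}\eta^{AB}\phi_A(P_j)\,\phi_B\;.
\]
By (\ref{delta}), the value of this identity at $P_k$ is the first relation in (\ref{orth}). It reads $\Phi^T\eta^{-1}\Phi=2$ for the matrix $\Phi_{Aj}=\phi_A(P_j)$. This matrix is square, so it is invertible and $\Phi\Phi^T=2\eta$, which is the second relation. Finally, multiply $\Theta_j$ and its data by $-\frac12\phi_C(P_j)$ and sum over $j$. By the second relation, the results are $\phi_C$ and $D_C$. $\Box$

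\begin{lemma}
\label{variation}
We have $\;\d_j\phi_A=\frac12\phi_A(P_j)\,\chi_j$. Consequently,
\begin{equation}
\d_j\,\I_B[\phi_A]=\frac12\,\phi_A(P_j)\phi_B(P_j)\;.
\label{dI}
\end{equation}
\end{lemma}

{\it Proof.} The data $D_A$ are constant. Hence $\d_j\phi_A$ is single-valued on $\surf$, is regular at the $\infty^i$ and has zero $\hat a$-periods. Near $P_k$, a primitive of $\phi_A$ is a power series in $x_k$ with linear term $\phi_A(P_k)x_k$, and $\d_jx_k=-\delta_{jk}/(2x_k)$. So the only singularity of $\d_j\phi_A$ is $\frac12\phi_A(P_j)x_j^{-2}dx_j$. The difference $\d_j\phi_A-\frac12\phi_A(P_j)\chi_j$ is therefore holomorphic with zero $\hat a$-periods, and so it vanishes. Applying $\I_B$ gives (\ref{dI}). $\Box$

\subsection{Flat coordinates}
\label{SectFlat}

{\it Proof of Theorem~\ref{main}, part 1.} The algebra in (\ref{structure}) is semisimple with unit ${\bf e}$, the tensor ${\bf c}=\frac12\sum_j\phi(P_j)^2(d\l_j)^3$ is symmetric, and ${\rm Lie}_E(\cdot)=\cdot$ because $[E,\d_j]=-\d_j$. By (\ref{dI}),
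\begin{equation}
dt^A=-\frac12\sum_{B,\,j}\eta^{AB}\phi_B(P_j)\,\phi(P_j)\,d\l_j\;.
\label{dt}
\end{equation}
The first relation in (\ref{orth}) gives $\sum\eta_{AB}\,dt^Adt^B=\ds$. The second one shows that the vector fields
\begin{equation}
\d_A=-\sum_j\frac{\phi_A(P_j)}{\phi(P_j)}\,\d_j
\label{dA}
\end{equation}
are dual to the $dt^A$. So the $t^A$ are flat coordinates, and $\sum_A\varepsilon^A\d_A=-{\bf e}$. This proves {\bf F1} and {\bf F2}.

The flow of $E$ replaces $\l$ by $\sigma\l$, $\sigma\in\C^*$, on the same surface, and so preserves $W_\k$. It multiplies $x_j$ by $\sigma^{1/2}$, hence $\chi_j$ by $\sigma^{-1/2}$. It multiplies the weight $z_i^{-\a}$, $\l$ or $1$ in $\I_A$ by $\sigma^{d_A}$. A small displacement of the cuts does not affect $\I_A[\chi_j]$, since $\chi_j$ is single-valued and holomorphic near them. Thus $\phi_A(P_j)=\I_A[\chi_j]$ is homogeneous of degree $d_A-\frac12$, and therefore
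\begin{equation}
{\rm Lie}_E\,dt^A=(1+d-d_A)\,dt^A\;,\qquad{\rm Lie}_E\,\ds=(1+2d)\,\ds\;,\qquad{\rm Lie}_E\,{\bf c}=(2+2d)\,{\bf c}\;.
\label{homog}
\end{equation}
This gives the formula for $E(t^A)$ and proves {\bf F4} with $\nu=1-2d$. $\Box$

\subsection{Prepotential}

{\it Proof of Theorem~\ref{main}, part 2.} We have $\Psi=y\,d\l$, where $y$ is the primitive of $\phi$ in $\Delta$ whose expansion at $\infty^0$ has no constant term. The jumps of $y$ are polynomials in $\l$, and near $\infty^i$ it is a meromorphic function plus a constant multiple of $\log z_i$. So $\Psi$ is admissible. By Lemma~\ref{variation}, the functions $\d_jy$ and $\frac12\phi(P_j)f_j$ have the same differential, and both vanish at $\infty^0$. Hence $\d_j\Psi=\frac12\phi(P_j)\Theta_j$. Now (\ref{dA}) and (\ref{phiTheta}) give $\d_A\Psi=\phi_A$.

Since $d\l$ vanishes at $P_j$, Lemma~\ref{reproducing} gives
\begin{equation}
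\F[\Psi,\chi_j]=\Psi(P_j)=0\;.
\label{vanishing}
\end{equation}
We differentiate $2F=\F[\Psi,\Psi]$ twice by the Leibniz rule, using that the data of $\phi_A$ are constant:
\begin{align*}
2\,\d_AF&=\F[\phi_A,\Psi]+\F[\Psi,\phi_A]\;,\\
2\,\d_B\d_AF&=\F[\phi_A,\phi_B]+\F[\phi_B,\phi_A]+\F[\Psi,\d_B\phi_A]\;.
\end{align*}
By Lemma~\ref{variation}, $\d_B\phi_A$ is a linear combination of the $\chi_j$. The last term therefore vanishes by (\ref{vanishing}), which proves (\ref{Hessian}). As $\F[\phi_A,\phi_B]=\I_A[\phi_B]$, formulas (\ref{dI}) and (\ref{dA}) give
\[
\d_A\d_B\d_CF=-\frac12\sum_j\frac{\phi_A(P_j)\phi_B(P_j)\phi_C(P_j)}{\phi(P_j)}={\bf c}(\d_A,\d_B,\d_C)\;.
\]
This is {\bf F3}. Since $E$ is affine, the last relation in (\ref{homog}) says that all third derivatives of $E(F)-(2+2d)F$ vanish. The theorem is proved. $\Box$

\medskip
The following remarks complete the comparison with \cite{Shr}; the proof does not use them.

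\begin{remark}
{\rm In \cite{Shr}, where $\l(P_0)=0$, the Euler field is written without additive constants and (\ref{Hessian}) without symmetrization. Both forms follow from ours, except in the presence of logarithms, where they need correction.

Indeed, if $\l(P_0)=0$, the rescaling in Section~\ref{SectFlat} fixes $P_0$. It shows that $\I_A[\phi_B]$ is homogeneous of degree $d_A+d_B$ unless the principal value removes a logarithm, that is, unless both labels are of type $w$. So the constants in $E(t^A)$ vanish if $\phi$ has no residues. The difference $\I_A[\phi_B]-\I_B[\phi_A]$ is constant by (\ref{dI}), hence zero if $d_A+d_B>0$. For labels of types $(s,s)$ and $(s,w)$ it is zero by the symmetry of $W_\k$, since the two contours can be made disjoint.

The remaining cases are true exceptions. For $\phi=\phi_{w^i}$, formula (\ref{dt}) and the residue theorem for $\l\phi^2/d\l$ show that $E$ maps the coordinate labelled $v^i$ to $-\frac1{n_0+1}-\frac1{n_i+1}$. On the sphere with coordinate $x$ and $\infty^0=\infty$, we have $\phi_{w^i}=dx/(x-x(\infty^i))$. For $i\neq k$, the numbers $\I_{w^i}[\phi_{w^k}]$ and $\I_{w^k}[\phi_{w^i}]$ then differ by an odd multiple of $\pi\ii$.}
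\end{remark}

\begin{remark}
{\rm The larger family of Darboux-Egoroff metrics in \cite{Shr} is obtained in the same way. Let $\psi_j=\oint_lh\chi_j\neq0$, where the contour $l$ and the function $h$ do not depend on the branch points. By Lemma~\ref{variation}, the functions $u_A=\oint_lh\phi_A$ satisfy $\d_ju_A=\frac12\phi_A(P_j)\psi_j$. By (\ref{orth}), the metric $\frac12\sum\psi_j^2(d\l_j)^2$ equals $\sum\eta^{AB}du_Adu_B$, so it is flat. Since $\Phi$ is invertible, the equalities $\d_k\d_ju_A=\d_j\d_ku_A$ give $\d_k\psi_j=\frac12W_\k(P_j,P_k)\psi_k$ for $j\neq k$. The rotation coefficients are thus $\frac12W_\k(P_j,P_k)$, and their symmetry makes the metric potential.}
\end{remark}

\section{Example in genus one}

Let $\surf=\C/\{2w,2w'\}$, $\mu=w'/w$ and $\l=\wp(\varsigma)+c$. Choose the root $z_0$ so that $z_0^{-1}=-\varsigma^{-1}-c\varsigma/2+O(\varsigma^3)$. Take the holomorphic primary differential $\phi=\phi_s=d\varsigma/\big(2w(1+\k\mu)\big)$. The flat coordinates with labels $s$, $t^{0;1}$ and $r$ are
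\[
t_1=-\oint_{\hat a}\l\phi\;,\qquad t_2=\frac1{w(1+\k\mu)}\;,\qquad t_3=\frac1{2\pi\ii}\,\frac{\mu}{1+\k\mu}\;.
\]
They are homogeneous of degrees $1$, $\frac12$ and $0$. By Theorem~\ref{main}, $\ds=\frac12dt_2^2-2\,dt_1dt_3$, ${\bf e}=-\d_{t_1}$, and $F$ has degree $2$. Hence, up to a quadratic polynomial,
\[
F=-\frac14t_1t_2^2+\frac12t_1^2t_3+t_2^4\,H(t_3)
\]
for some function $H$, which we find from one entry of (\ref{Hessian}). The differential $-(\l+t_1)\,d\varsigma$ has principal part $z_0^{-2}dz_0$ and zero $\hat a$-period, so it equals $\phi_{t^{0;1}}$. Therefore
\[
\d_{t_2}^2F=\res_{\varsigma=0}z_0^{-1}\phi_{t^{0;1}}=t_1+\frac32c=-\frac12t_1+\frac32(t_1+c)\;.
\]
The classical formula $\oint_a\wp\,d\varsigma=\pi\ii\,\gamma(\mu)/(2w)$ and the Legendre relation $\oint_b\wp\,d\varsigma=\mu\oint_a\wp\,d\varsigma+\pi\ii/w$ give
\[
t_1+c=-\frac{\pi\ii}{4w^2}\Big(\gamma(\mu)+\frac{2\k}{1+\k\mu}\Big)=-\frac{\pi\ii}4\,t_2^2\,\gamma_\k(2\pi\ii t_3)\;,
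\]
where we used $1+\k\mu=(1-2\pi\ii\k t_3)^{-1}$. Thus $H=-\frac{\pi\ii}{32}\gamma_\k(2\pi\ii t_3)$, and $F$ is the function (\ref{Chazy}).

\section*{Open problems}

Besides the theorem proved here, \cite{Shr} computes the $G$-functions and constructs real doubles of the deformed manifolds. We have not treated these further results. It is natural to ask whether the deformed Schiffer and Bergman kernels satisfy an analogue of Lemma~\ref{reproducing} which shortens the construction of the real doubles in the same way.

\end{document}
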